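\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathcal H}\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}\newcommand{\QQ}{\mathcal Q}
\newcommand{\OO}{\mathcal O}\newcommand{\DD}{\mathcal D}
\newcommand{\Log}{\mathcal Log}\newcommand{\Pol}{\mathcal Pol}
\newcommand{\Eis}{\mathcal Eis}\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\For}{For}\DeclareMathOperator{\Lie}{Lie}
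\DeclareMathOperator{\nrd}{nrd}\DeclareMathOperator{\tr}{tr}

\title{\bf The polylogarithm of an abelian scheme\\ in absolute Hodge cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf R\'esum\'e}\end{center}
\noindent Nous montrons que les courants de Levin repr\'esentent le polylogarithme d'un sch\'ema ab\'elien en cohomologie de Deligne--Beilinson, en tout degr\'e et sur toute base lisse. Leurs p\'eriodes d\'eterminent ses images inverses comme extensions de modules de Hodge mixtes.

\begin{center}{\bf Abstract}\end{center}
\noindent Blotti\`ere proved that Levin's currents represent the topological class underlying the polylogarithm of an abelian scheme. We prove that they represent its class in rational and real Deligne--Beilinson cohomology, in all degrees and over any smooth base. We also express each pull-back of the polylogarithm, as an extension of rational mixed Hodge modules, through their periods. The main step is to show that the currents have logarithmic growth at infinity. We deduce formulas for all Eisenstein classes. On compact Shimura curves, where the topological Eisenstein classes vanish, these formulas give non-zero zeta values.

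\section{Introduction}

In the two classical cases the Hodge realization of the polylogarithm is given by formulas. On $\mathbb P^1\setminus\{0,1,\infty\}$ its periods are the functions $Li_k$. On an elliptic curve its real periods are Eisenstein--Kronecker series \cite{BL}.

Let $A/S$ be an abelian scheme of relative dimension $d$, let $\hh$ be its relative first homology, and let $U$ be the complement of the zero section. The polylogarithm of Wildeshaus \cite{W} is a class
\[ \Pol\in\Ext^{2d-1}_{MHM(U)}(\hh,\Log(d)). \]
Levin \cite{L} constructed currents which he conjectured to describe it, and Blotti\`ere \cite[Cor.~4.7]{Bl} proved this for the underlying topological class. That class characterizes $\Pol$, but the same is no longer true after pull-back. For instance, all topological Eisenstein classes vanish when $S$ is complete. This leaves three questions for $d\ge2$.

\begin{center}
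\begin{tabular}{cp{13cm}}
$(Q_1)$ & Do Levin's currents represent $\Pol$ in Deligne--Beilinson cohomology?\\
$(Q_2)$ & Do they compute the pull-backs of $\Pol$ as extensions of rational mixed Hodge modules?\\
$(Q_3)$ & Do topologically trivial Eisenstein classes carry values of $L$-functions?
\end{tabular}
\end{center}

The closest earlier results concern the degree zero part, in which $\Log$ is replaced by its quotient $\Q(0)$. Kings and R\"ossler \cite{KR} identified this part, in real analytic Deligne cohomology, with a current of Maillot and R\"ossler \cite{MR}; see also \cite{KSc}. Scarponi \cite{Sc} refined this to real Deligne--Beilinson cohomology when $S$ is complete. In higher degrees, the explicit computations of \cite{BKL} and \cite{KSp} concern topological and coherent classes.

Our main result, Corollary \ref{main}, answers $(Q_1)$ and $(Q_2)$ in all degrees and for every smooth $S$. There are explicit forms $\PP$ and $\QQ$ on $U$, of degrees $2d-1$ and $2d-2$ and of logarithmic growth at infinity, with the following properties for every morphism $f\colon X\to U$ from a smooth variety.
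\begin{enumerate}
\item The rational Deligne--Beilinson class of $f^*\Pol$ is given by $f^*\PP$ and the Abel--Jacobi map $z\mapsto\int_\sigma\PP$, where $\partial\sigma=f_*z$.
\item The real Deligne--Beilinson class of $f^*\Pol$ is given by $(f^*\PP,f^*\QQ)$.
\item The extension $f^*\Pol$ itself is given by relative periods of $\PP$.
\end{enumerate}
The third statement uses the weight filtration of a relative cohomology group; we do not put a weight filtration on forms. Theorem \ref{shimura} answers $(Q_3)$ for Shimura curves.

The series which define $\QQ$ are Levin's. We solve the differential equation one Fourier mode at a time, as in \cite{N,L,BKL}, and we use Blotti\`ere's theorem and Wildeshaus' rigidity. The main new ingredient is the control of these series at infinity, including the points where $A$ degenerates and one approaches the zero section at the same time.

Section 2 sets up the cohomology groups. Section 3 describes the Hodge filtration of the logarithm. In Section 4 we give a criterion for a pair of currents to describe $\Pol$, and check it for Levin's currents. Section 5 treats Eisenstein classes. The growth estimate is proved in the appendix.

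\subsection*{Notations and convention}

Varieties are smooth and separated over $\C$. A \emph{variation} is an admissible graded-polarizable variation of mixed $\Q$-Hodge structure \cite{Ka} whose weight-graded pieces contain lattices. We place it in degree $0$ and write $\For$ for the topological realization. A \emph{morphism} $f\colon(X,V)\to(X',V')$ consists of a map $X\to X'$ and a morphism of variations from the pull-back of $V'$ to $V$. The twist $V(d)$ has the same complex bundle as $V$, rational structure $(2\pi i)^dV$, and $F^pV(d)=F^{p+d}V$.

Throughout, $S$ is connected and $\pi\colon A\to S$ is an abelian scheme of relative dimension $d\ge1$ with zero section $e$. We put
\[ U=A\setminus e(S),\qquad \Lambda=(R^1\pi_*\Z)^\vee,\qquad \hh=\Lambda_\Q . \]
The associated smooth bundle is $H=H^{-1,0}\oplus H^{0,-1}$, and $J$ is the complex structure on $\Lambda_\R$. We omit $\pi^*$ from the notation. We fix a polarization, which exists because $S$ is normal, and write $|\cdot|$ for the Hodge metric and its dual.

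\section{Forms of logarithmic growth}

\subsection{Moderate forms}

Let $\bar X$ be a good compactification of $X$, that is, a smooth one whose boundary has simple normal crossings. Near a point of $\bar X$, choose coordinates $q_j$ in which the boundary is $q_1\cdots q_r=0$. A \emph{sector} is the part of a small polydisc where each $\arg q_j$, $j\le r$, lies in an open interval of length $<2\pi$. The \emph{basic differentials} are $dq_j/q_j$ ($j\le r$), $dq_j$ ($j>r$) and their conjugates. The \emph{basic derivations} form the dual frame. On a sector we write
\[ f\prec g\qquad\text{if}\qquad |f|\le C\Big(1+\sum_{j\le r}\big|\log|q_j|\big|\Big)^{C}g\quad\text{for some } C. \]
A smooth function $f$ is \emph{moderate} if $\partial f\prec1$ for every product $\partial$ of basic derivations, including the empty one. Moderate functions form an algebra. If $f$ is moderate and $1\prec|f|$, then $1/f$ is moderate.

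Let $V$ be a variation with unipotent monodromy at the boundary. A $V$-valued form is \emph{moderate on $\bar X$} if its coefficients, with respect to the basic differentials and a flat frame, are moderate on sectors around every point. One may equally use a frame of the canonical extension $\bar V$, because the transition matrices are polynomial in the $\log q_j$. The Hodge filtration on forms is $F^p=\sum_a(\text{forms of type }(a,*))\otimes F^{p-a}V$.

\begin{defi}
For any variation $V$ on $X$, let $E^\bullet(X,V)$ be the complex of smooth $V_\C$-valued forms which become moderate on some good compactification of some finite \'etale cover of $X$, the boundary monodromy being unipotent there.
\end{defi}

Such covers exist: it suffices to trivialize the lattices modulo $3$. By \cite[Prop.~2.6]{BKK}, the filtered complex $E^\bullet(X,V)$ is functorial in $(X,V)$.

\subsection{Deligne--Beilinson cohomology}

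We use Saito's theory in the following form (\cite{S1,S2,Be}; see also \cite[\S\S6--7]{H}).

\begin{fact}\label{saito}
The direct image of $V$ to a point is represented by a mixed Hodge complex $K=K(X,V)$, functorial in $(X,V)$ once compatible good compactifications are chosen. Its rational part computes singular cohomology, and $(K_\C,F)$ computes the filtered logarithmic de Rham cohomology of $\bar V$. Let $W$ be its weight filtration after d\'ecalage. The differential is strict for $F$, for $W$, and for $F$ on each $W_k$. The group $\Ext^m_{MHM(X)}(\Q,V)$ embeds functorially in the group of triples
\[ (a_0,b_0,c_0)\in F^0W_0K^m_\C\times W_0K^m_\Q\times W_0K^{m-1}_\C,\qquad da_0=db_0=0,\quad a_0-b_0=dc_0, \]
modulo coboundaries.
\end{fact}

By \cite[Thm~2.5]{BKK}, the fine sheaves of moderate forms of type $(p,*)$ resolve the sheaf of holomorphic logarithmic $p$-forms. Tensoring with the locally free sheaves $\mathrm{Gr}_F\bar V$ shows that moderate $V$-valued forms compute $(K_\C,F)$. Taking invariants for Galois covers with equivariant compactifications, and then the filtered union, gives the same conclusion for $E^\bullet(X,V)$. In particular,
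\begin{equation}\label{strict}
H^m(F^0E^\bullet(X,V))=F^0H^m(X,V_\C)\subset H^m(X,V_\C).
\end{equation}

Let $R=\Q$ or $\R$. The Deligne--Beilinson group $H^m_\DD(X,V_R)$ is the $m$-th cohomology of the shifted cone of the integration map from $F^0E^\bullet(X,V)$ to smooth singular cochains with values in $V_\C/V_R$. We describe it in the manner of Cheeger and Simons. Chains have coefficients in the rational local system $V^\vee$. A class $[\alpha,\gamma]$ is given by a closed form $\alpha\in F^0E^m(X,V)$ and a homomorphism $\gamma$ from $(m-1)$-cycles to $\C/R$ with
\[ \gamma(\partial\sigma)=\int_\sigma\alpha \mod R . \]
The trivial pairs are $(\nabla\eta,\ z\mapsto\int_z\eta)$ with $\eta\in F^0E^{m-1}(X,V)$. If $\alpha-\nabla\beta$ is real, we write $[\alpha,\beta]$ for the real class with $\gamma(z)=\int_z\beta$. Forgetting $W$ in Fact \ref{saito} gives functorial maps
\[ r_R\colon\Ext^m_{MHM(X)}(\Q,V)\longrightarrow H^m_\DD(X,V_R). \]
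On topologically trivial classes, $r_\Q$ is induced by
\[ W_0M_\C/(F^0W_0M+W_0M_\Q)\longrightarrow M_\C/(F^0M+M_\Q),\qquad M=H^{m-1}(X,V). \]
So $r_\Q$ is injective if $M$ has weights $\le0$.

\subsection{Period triples}

To treat arbitrary weights we use a variant of Carlson's description of extensions \cite{C}, combined with the use of affine skeleta familiar from work of Beilinson and Nori. Let $(Y,V')\to(X,V)$ be a morphism; we omit the coefficients from the notation. The relative cohomology $H^m(X,Y)$ is a mixed Hodge structure. Its classes are represented by pairs $(\alpha,\eta)$ with $\alpha$ closed and $\alpha|_Y=\nabla\eta$. The value of such a pair on a relative cycle $(\sigma,z)$ is $\int_\sigma\alpha-\int_z\eta$. The boundary map $\delta\colon H^{m-1}(Y)\to H^m(X,Y)$ sends $c$ to $(0,-c)$.

Let $T(X,Y)$ be the group of triples
\[ (a,b,c)\in F^0W_0H^m(X,Y)\times W_0H^m(X,Y)_\Q\times W_0H^{m-1}(Y)_\C,\qquad a-b=\delta c, \]
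modulo those of the form $(\delta a',\delta b',a'-b')$ with $a'\in F^0W_0H^{m-1}(Y)$ and $b'\in W_0H^{m-1}(Y)_\Q$.

Let $\xi\in\Ext^m_{MHM(X)}(\Q,V)$ satisfy $\For(\xi)|_Y=0$, and represent it by $(a_0,b_0,c_0)$. By strictness, $a_0|_Y=d\eta$ with $\eta\in F^0W_0$, and $b_0|_Y=d\beta$ with $\beta\in W_0$ rational. Put
\[ t(\xi)=\big((a_0,\eta),\ (b_0,\beta),\ c_0|_Y-\eta+\beta\big)\in T(X,Y). \]
Changing $\eta$ or $\beta$ adds a trivial triple, and coboundaries give zero. So $t$ is well defined, linear and functorial.

\begin{lem}\label{triples}
If $H^{m-1}(X)\to H^{m-1}(Y)$ is injective, then $t$ is injective. For every $(X,V)$ and $m\ge1$ there is a $Y\to X$ with this property and with $H^m(Y,V)=0$. For this $Y$, the map $t$ embeds all of $\Ext^m_{MHM(X)}(\Q,V)$ in $T(X,Y)$.
\end{lem}

\begin{proof}
Suppose $t(\xi)=0$. Then $\For(\xi)=0$, so $\xi$ has a representative $(0,0,c_0)$, and $c_0|_Y=a'-b'$ in cohomology with $\delta a'=\delta b'=0$. By exactness and strictness, $a'$ and $b'$ come from $F^0W_0H^{m-1}(X)$ and $W_0H^{m-1}(X)_\Q$. Injectivity now gives $\xi=0$.

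By the Jouanolou--Thomason device, there is an affine bundle $X'\to X$ with $X'$ affine. If $\dim X'<m$, take $Y=X'$. Otherwise take a generic linear section of dimension $m-1$. Injectivity is the Lefschetz theorem \cite[II.1.2]{GM}, and $H^m(Y,V)=0$ because $Y$ is affine.
\end{proof}

\section{The logarithm of an abelian scheme}

Locally on $S$, choose an oriented basis $e_1,\dots,e_{2d}$ of $\Lambda$. It gives real coordinates $u_j$ modulo $\Z$ on the fibres of $A=\Lambda_\R/\Lambda$. Put $u=\sum u_je_j$. The forms
\[ \nu=\sum du_j\otimes e_j,\qquad \vol=du_1\wedge\dots\wedge du_{2d} \]
are globally defined.

The variation $\Log^{(1)}$ is an extension of $\Q(0)$ by $\hh$, split along $e$, and $\Log$ is the projective system of the $\Log^{(n)}=\Sym^n\Log^{(1)}$. By \cite[\S3.3.2]{Bl}, the underlying flat pro-bundle, with its real structure, is
\[ \G=\prod_{k\ge0}\Sym^kH,\qquad \nabla=d+\nu, \]
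where $\nu$ acts by multiplication. The splitting along $e$ is the section $1$. The identification of $\bigoplus_{k\le n}\Sym^kH$ with $\Sym^n(\C\oplus H)$ is a scalar on each summand.

\begin{lem}\label{hodge}
The form $\vol$ has type $(d,d)$. The Hodge filtration of $\Log$ is $F^p\G=\prod_kF^p\Sym^kH$.
\end{lem}

\begin{proof}
The image of $u$ in $H/F^0=\Lie A$ is a local inverse of the exponential map, so it is holomorphic. Hence $\nu^{0,1}$ has values in $H^{0,-1}$. By conjugation, $\nu^{1,0}$ has values in $H^{-1,0}$. Taking the determinant gives the type of $\vol$.

The bundle $F^0\Log^{(1)}$ is spanned by $F^0H$ and $1+s$, for a smooth section $s$ of $H$. It is a holomorphic subbundle, so $\nabla^{0,1}(1+s)=\nu^{0,1}+\bar\partial s$ has values in $F^0H$. Thus the image of $s$ in $H/F^0$ is holomorphic, hence constant on the fibres of $\pi$. It vanishes along $e$, because the splitting respects $F$. So $1\in F^0\Log^{(1)}$, and we conclude by taking symmetric powers.
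\end{proof}

\section{The polylogarithm of an abelian scheme}

\subsection{Definition and rigidity}

From now on, $m=2d-1$ and $V_n=\hh^\vee\otimes\Log^{(n)}(d)$. The polylogarithm is the compatible system of classes in $\Ext^m_{MHM(U)}(\Q,V_n)$ whose residue along $e$ is the inclusion $\mathrm{Id}\colon\hh\to e^*\Log$ \cite[\S4.1]{Bl}.

\begin{lem}\label{rigid}
The map $H^{m-1}(U,V_{n+m})\to H^{m-1}(U,V_n)$ is zero. Dually, every $(m-1)$-cycle on $U$ with coefficients in $V_n^\vee$ bounds a chain with coefficients in $V_{n+m}^\vee$.
\end{lem}

\begin{proof}
Since $e(S)$ has real codimension $2d$, we may replace $U$ by $A$. For $q<2d$ the transition maps of the system $R^q\pi_*\Log^{(n)}$ are zero \cite[Prop.~1.1.3]{Ki}. So each transition map shifts the Leray filtration of $H^{m-1}$ by one step, and this filtration has $m$ steps.
\end{proof}

\subsection{Differential equations and the polylogarithm}

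Consider currents $\PP$ and $\QQ$ on $A$, of degrees $m$ and $m-1$, with values in $H^\vee\otimes\G(d)$, and the following conditions.
\begin{itemize}
\item[$(P_1)$] $\nabla\PP=(2\pi i)^d\,\delta_e\,\mathrm{Id}$, where $\delta_e$ is the current of integration over $e(S)$.
\item[$(P_2)$] $\PP$ lies in $F^0$, and $\PP-\nabla\QQ$ is real for the twisted real structure.
\item[$(P_3)$] For every $n$, the restrictions of $\PP$ and $\QQ$ to $U$ define elements of $E^\bullet(U,V_n)$.
\end{itemize}
Blotti\`ere's theorem \cite[Thm~4.5]{Bl} states that under $(P_1)$ the current $\PP|_U$ represents $\For(\Pol)$.

\begin{thm}\label{criterion}
Assume $(P_1)$, $(P_2)$ and $(P_3)$. Let $f\colon(X,V)\to(U,V_n)$ be a morphism, regarded also as a morphism to $(U,V_{n+m})$.
\begin{enumerate}
\item We have $r_\Q(f^*\Pol)=[f^*\PP,\gamma]$, where $\gamma(z)=\int_\sigma\PP$ modulo $\Q$ for any chain $\sigma$ with $\partial\sigma=f_*z$.
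\item We have $r_\R(f^*\Pol)=[f^*\PP,f^*\QQ]$.
\item Let $Y\to X$ be such that $\For(f^*\Pol)|_Y=0$. Form $H^m(U,Y)$ with coefficients $V_{n+m}$ on $U$ and $V$ on $Y$. There is a primitive $\eta\in F^0E^{m-1}(Y,V)$ of $\PP|_Y$ such that $a=(\PP,\eta)$ lies in $W_0H^m(U,Y)$. There is a rational lift $b\in W_0H^m(U,Y)$ of $\For(\Pol)$. For any such $\eta$ and $b$,
\[ t(f^*\Pol)=(f^*a,f^*b,c),\qquad c(z)=\int_\sigma\PP-\int_z\eta-b(\sigma,z), \]
where $z$ is an $(m-1)$-cycle on $Y$ and $\sigma$ bounds its image in $U$.
\end{enumerate}
\end{thm}

By Lemma \ref{triples}, part 3 determines $f^*\Pol$ in $\Ext^m_{MHM(X)}(\Q,V)$ for every $X$. If $f^*\Pol$ is topologically trivial, one can take $Y=X$, and $c$ is its Carlson invariant.

\begin{proof}
The chains $\sigma$ exist by Lemma \ref{rigid}.

1. Represent $r_\Q(\Pol)\in H^m_\DD(U,V_{n+m})$ by $(\alpha,\gamma')$. Both $\alpha$ and $\PP$ lie in $F^0E^m$, and by Blotti\`ere's theorem they have the same cohomology class. By \eqref{strict}, they differ by an element of $\nabla F^0E^{m-1}$. So we may take $\alpha=\PP$. Then $\gamma'(f_*z)=\gamma'(\partial\sigma)=\int_\sigma\PP$.

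2. Since $\PP-\nabla\QQ$ is real, Stokes' formula gives $\int_\sigma\PP\equiv\int_zf^*\QQ$ modulo $\R$.

3. Let $(a,b,c)$ represent $t(\Pol)\in T(U,Y)$. The class $a$ is represented by a pair of forms in $F^0E^\bullet$. As in part 1, we may arrange that the first form is $\PP$. This proves the existence of $\eta$ and $b$.

By Lemma \ref{rigid}, the map $\delta\colon H^{m-1}(Y)\to H^m(U,Y)$ is injective. By strictness, other choices change $a$ and $b$ by $\delta a'$ and $\delta b'$, with $a'\in F^0W_0$ and with $b'\in W_0$ rational. They therefore give the same element of $T(U,Y)$. Evaluating $\delta c=a-b$ on $(\sigma,z)$ gives the formula for $c$. We conclude by functoriality of $t$.
\end{proof}

\subsection{Levin's currents}

We work locally on $S$. For $\mu\in\Lambda^\vee\setminus\{0\}$, let $\mu^\sharp\in\Lambda_\R$ be its dual for the Hodge metric, and put
\[ \chi_\mu=e^{2\pi i\mu(u)},\qquad v=\tfrac12(\mu^\sharp+iJ\mu^\sharp)\in H^{0,-1}. \]
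Then $\mu(v)=\mu(\bar v)=|\mu|^2/2$. Up to sign, $J\mu^\sharp$ is the dual of $\mu$ for the polarization, so it is flat. Hence $dv=d\bar v=\frac12d\mu^\sharp$.

Let $\iota_j$ be contraction with $\partial/\partial u_j$. For a section $w=\sum w_je_j$ of $H$ over $S$, put $\iota_w=\sum w_j\iota_j$. Consider the complex of $\G$-valued forms $\chi_\mu\alpha$, where the coefficients of $\alpha$ do not depend on $u$. On this complex, Cartan's formula gives
\[ L_w:=\nabla\iota_w+\iota_w\nabla=2\pi i\mu(w)+\sum_jdw_j\wedge\iota_j+w, \]
where the last term is multiplication in $\G$. With $N=\sum dv_j\wedge\iota_j$, we obtain
\[ L_v=\pi i|\mu|^2+N+v,\qquad L_{\bar v}=\pi i|\mu|^2+N+\bar v. \]
These operators are invertible, because $N$ is nilpotent and $v,\bar v$ raise the symmetric degree. They commute with each other and with $\nabla$, $\iota_v$ and $\iota_{\bar v}$. So $h'=\iota_vL_v^{-1}$ and $h''=\iota_{\bar v}L_{\bar v}^{-1}$ satisfy
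\begin{equation}\label{homotopy}
\nabla h'+h'\nabla=\nabla h''+h''\nabla=1 .
\end{equation}
They do not change when $v$ is multiplied by a non-zero real constant. Define
\begin{align*}
\theta&=\sum_{\mu\ne0}h'(\chi_\mu\vol)=\sum_{\mu\neq0}\chi_\mu\,\iota_v(\pi i|\mu|^2+N+v)^{-1}\vol,\\
g&=\sum_{\mu\ne0}h''h'(\chi_\mu\vol)=\sum_{\mu\ne0}\chi_\mu\sum_{a,b\ge0}(-v)^a(-\bar v)^b\,\iota_{\bar v}\iota_v(\pi i|\mu|^2+N)^{-a-b-2}\vol .
\end{align*}
Up to normalization, the components of $g$ are Levin's series $g_{a+1,b+1}$ (see \cite{L} and \cite[A1.6]{Bl}).

Each of $\iota_v,\iota_{\bar v},N,v,\bar v$ is linear in $\mu$, and each occurrence in these expansions comes with one factor $|\mu|^{-2}$. The first three remove one $du_j$, and the last two raise the symmetric degree by one. Therefore:
\begin{equation}\label{degree}
\parbox{0.82\textwidth}{in symmetric degree $k$, the coefficient of $\chi_\mu\,du_I$ in $\theta$ or $g$ is a form on $S$ which is homogeneous in $\mu$ of degree $-(2d-|I|+k)$.}
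\end{equation}
In particular the Fourier coefficients are locally bounded, so both series converge as currents. They do not depend on the basis of $\Lambda$. We put
\begin{equation}\label{PQ}
\PP=(2\pi i)^d\sum_je_j^\vee\otimes(e_j\theta+\iota_j\vol),\qquad
\QQ=\tfrac12(2\pi i)^d\sum_je_j^\vee\otimes e_jg .
\end{equation}

\begin{prop}\label{levin}
The currents \eqref{PQ} satisfy $(P_1)$, $(P_2)$ and $(P_3)$.
\end{prop}

\begin{proof}
The form $\chi_\mu\vol$ is $\nabla$-closed, so \eqref{homotopy} gives
\[ \nabla\theta=\sum_{\mu\ne0}\chi_\mu\vol=\delta_e-\vol . \]
Also $\nabla(\iota_j\vol)=\nu\wedge\iota_j\vol=e_j\vol$. This proves $(P_1)$.

The vertical vector field $v$ has type $(0,1)$, so $\iota_v$ preserves $F$. So does $\nabla$, by Griffiths transversality. Hence $L_v$ preserves $F$, and so does its inverse, which is a geometric series in $L_v-\pi i|\mu|^2$. By Lemma \ref{hodge}, it follows that $\theta\in F^d$ and $\sum e_j^\vee\otimes e_j\theta\in F^d$. Computing in a basis adapted to the Hodge decomposition shows that $\sum e_j^\vee\otimes\iota_j\vol\in F^d$. After the twist, $\PP\in F^0$.

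Complex conjugation takes $h'$ for $\mu$ to $h''$ for $-\mu$, so $\bar\theta=\sum h''(\chi_\mu\vol)$. By \eqref{homotopy}, we have $\nabla h''h'=h'-h''$ on closed forms. Thus $\nabla g=\theta-\bar\theta$, and $\theta-\frac12\nabla g$ is real. This proves $(P_2)$.

Condition $(P_3)$ is Proposition \ref{growth} of the appendix.
\end{proof}

\begin{coro}[Main result]\label{main}
For every abelian scheme over a smooth complex variety, all three conclusions of Theorem \ref{criterion} hold for the currents \eqref{PQ}. In particular, for every $n$,
\[ r_\R(\Pol)=[\PP,\QQ]\quad\text{in}\quad H^{2d-1}_\DD\big(U,(\hh^\vee\otimes\Log^{(n)}(d))_\R\big). \]
\end{coro}

\begin{rema}
The papers \cite{KR,Sc} study the degree zero part of a variant $\mathrm{pol}_\varphi$ with values in $\Log(d)$. Its residue is a combination $\varphi=\sum a_x[x]$ of torsion sections with $\sum a_x=0$. Translation $\tau_x$ by a torsion section preserves $\nu$ and $\vol$. So the pair $(2\pi i)^d\sum a_x\tau_{-x}^*(\theta,g/2)$ satisfies $(P_2)$, satisfies $(P_3)$ away from these sections, and satisfies $(P_1)$ with right side $(2\pi i)^d\sum a_x\delta_x$. Blotti\`ere's residue computation is local, and the proof of Lemma \ref{rigid} is unchanged. Hence this pair describes $\mathrm{pol}_\varphi$ in the same way, in all degrees and for $S$ not necessarily complete.
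\end{rema}

\section{The Eisenstein classes of an abelian scheme}

\subsection{An explicit formula}

Let $x\colon S\to U$ be a torsion section. Its coordinates $u_j$ are locally constant, so $x^*\nu=0$. The decomposition $x^*\G=\prod\Sym^kH$ is then flat, real and compatible with $F$. For $\Log^{(1)}$ there is only one such splitting, so it is the usual one \cite[\S3.4.3]{Bl}. The Eisenstein class
\[ \Eis_x^l\in\Ext^{2d-1}_{MHM(S)}(\Q,\Sym^l\hh(d)) \]
is obtained from $x^*\Pol$ by projecting to $\hh^\vee\otimes\Sym^{l+1}\hh(d)$ and contracting. We normalize the contraction as $e_j^\vee\otimes p\mapsto(2d+l)^{-1}\partial p/\partial e_j$. Other conventions change the class by a non-zero rational factor.

\begin{coro}\label{eis}
For every $l\ge0$ we have $r_\R(\Eis_x^l)=[(2\pi i)^d\theta_x^l,\ \frac12(2\pi i)^dg_x^l]$, where
\begin{align*}
\theta_x^l&=(-1)^{l+1}\binom{2d+l-1}{l}\sum_{\mu\ne0}\frac{\chi_\mu(x)}{(\pi i|\mu|^2)^{2d+l}}\;v^l\,\iota_vN^{2d-1}\vol,\\
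g_x^l&=(-1)^l\binom{2d+l-1}{l+1}\sum_{\mu\ne0}\frac{\chi_\mu(x)}{(\pi i|\mu|^2)^{2d+l}}\sum_{a+b=l}v^a\bar v^b\,\iota_{\bar v}\iota_vN^{2d-2}\vol .
\end{align*}
The series converge absolutely for $l\ge1$. For $l=0$ one inserts $|\mu|^{-\varepsilon}$ and lets $\varepsilon\to0^+$. Parts 1 and 3 of Theorem \ref{criterion} give $r_\Q(\Eis^l_x)$ and $\Eis^l_x$ itself.
\end{coro}

\begin{proof}
Apply Corollary \ref{main} to the morphism $(S,\Sym^l\hh(d))\to(U,V_{l+1})$ just described. By Euler's identity, the contraction sends $\sum e_j^\vee\otimes e_jp$ to $p$. Pull-back by $x$ kills every term containing some $du_j$, and the binomial expansion gives the remaining terms. They are homogeneous of degree $-2d-l$ by \eqref{degree}. For $l=0$ use the last assertion of Lemma \ref{fourier}.
\end{proof}

\begin{rema}
Here $r_\Q$ is already injective if $S$ is complete, or $d\le2$, or $\dim S\le d$. Indeed $H^{2d-2}(S,\Sym^l\hh(d))$ is pure of weight $-l-2$ in the first case, and has $F^1=0$ in the other two. If $S$ is complete, $H^{2d-1}(S,\Sym^l\hh(d))$ is pure of weight $-l-1$, so $\For(\Eis^l_x)=0$.
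\end{rema}

\subsection{Shimura curves}

Let $B$ be an indefinite quaternion division algebra over $\Q$ of discriminant $\Delta$. Let $\OO$ be a maximal order and $\OO^\#$ its dual for the reduced trace $\tr$. We refer to \cite{V} for the standard facts used below. Fix $M\ge3$ and let $\Gamma$ be the group of units of $\OO$ congruent to $1$ modulo $M$. The compact curve $S=\Gamma\backslash\mathfrak h$ carries an abelian scheme with $d=2$. Its fibre at $\tau=\gamma i$, $\gamma\in SL_2(\R)$, is $M_2(\R)/\OO$, where $J$ is left multiplication by $\gamma J_0\gamma^{-1}$ and $J_0$ is a rotation through a right angle.

Each non-zero $x\in M^{-1}\OO/\OO$ defines a torsion section. Let $\nrd^k$ denote the linear form $w^{2k}\mapsto\nrd(w)^k$ on $\Sym^{2k}\hh$. Then $(2\pi i)^k\nrd^k$ is a morphism to $\Q(k)$. Applying it to $r_\R(\Eis_x^{2k})$, and then applying $\frac1{2\pi i}\int_S$, we obtain
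\[ \mathrm{reg}_k(x)\in\C/\R(k+1)=\R(k). \]

\begin{thm}\label{shimura}
For $k\ge1$,
\[ \mathrm{reg}_k(x)=\pm\frac{k+1}{2\Delta\binom{2k}{k}(2\pi i)^{k+2}}\sum_{\xi\in(\OO^\#\setminus0)/\Gamma}\frac{e^{2\pi i\tr(\xi x)}}{\nrd(\xi)^{k+2}} . \]
For every $k\ge1$ and $M\ge3$ there is an $x$ with $\Eis_x^{2k}\ne0$, although $\For(\Eis_x^{2k})=0$.
\end{thm}

\begin{proof}
Choose $B_\R\simeq M_2(\R)$ so that the pure quaternion defining the polarization is proportional to $J_0$. Up to a constant, which does not affect $g$, the Hodge metric is then $\tr(w^tY_\tau^{-1}w)$ with $Y_\tau=\gamma\gamma^t$. For $\mu(w)=\tr(\xi w)$ we find
\[ \mu^\sharp=Y_\tau\xi^t,\qquad |\mu|^2=\tr(\xi Y_\tau\xi^t)=2|\nrd\xi|\cosh r, \]
where $r$ is the hyperbolic distance from $\tau$ to a point depending on $\xi$.

The matrices $v$ and $\bar v$ have rank one, so $\nrd(\alpha v+\beta\bar v)=\alpha\beta\nrd\xi$. Hence
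\[ \nrd^k\Big(\sum_{a+b=2k}v^a\bar v^b\Big)=\binom{2k}k^{-1}\nrd(\xi)^k . \]
Next we compute $\iota_{\bar v}\iota_vN^2\vol$ at $\tau=i$. Write $\tau=\tau_1+i\tau_2$ and $w=\mu^\sharp$. The value of this form on $(\partial_{\tau_1},\partial_{\tau_2})$ is $-\frac i4\vol(w,Jw,\partial_{\tau_1}w,\partial_{\tau_2}w)$. View the two columns of $w$ as a vector $\zeta\in\C^2$. The four arguments become $\zeta,\pm i\zeta,i\bar\zeta,\bar\zeta$, and they span the Euclidean volume $|\det(\zeta,\bar\zeta)|^2=4\nrd(\xi)^2$. The covolume of $\OO$ is $\Delta$. By $SL_2(\R)$-equivariance, we get on all of $\mathfrak h$
\[ \iota_{\bar v}\iota_vN^2\vol=\pm\frac i\Delta\nrd(\xi)^2\,\frac{d\tau_1\wedge d\tau_2}{\tau_2^2}, \]
with a sign independent of $\xi$. By Corollary \ref{eis}, $\mathrm{reg}_k(x)=\frac12(2\pi i)^{k+1}\int_S\nrd^k(g_x^{2k})$. The group $\Gamma$ acts freely on $\mathfrak h$ and on $\OO^\#\setminus0$. We unfold the absolutely convergent sum and use
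\[ \int_0^\infty(\cosh r)^{-2k-4}\,2\pi\sinh r\,dr=\frac{2\pi}{2k+3} . \]
This gives the formula. The sum in it is real, by the symmetry $\xi\mapsto-\xi$.

Put $s=k+2$. As a function of $x$, the sum is the Fourier transform of
\[ Z(c)=\sum_{\xi\in(c\setminus0)/\Gamma}\nrd(\xi)^{-s},\qquad c\in\OO^\#/M\OO^\# . \]
Suppose that it vanishes for all $x\ne0$. Then $Z$ is constant, and $Z(0)=M^{-2s}\sum_cZ(c)=M^{4-2s}Z(0)$ forces $Z=0$. Choose a Dirichlet character $\omega$ modulo $M$ with $\omega(-1)=(-1)^s$. All right $\OO$-ideals are principal, and $\OO^\#=\varpi^{-1}\OO$ with $\nrd\varpi=\Delta$. So $\sum_c\omega(\Delta\nrd c)Z(c)$ is a non-zero multiple of
\[ \sum_{\mathfrak a\subset\OO}\frac{\omega(\nrd\mathfrak a)}{(\nrd\mathfrak a)^{s}}=L(\omega,s)L(\omega,s-1)\prod_{p\mid\Delta}\big(1-\omega(p)p^{1-s}\big), \]
where $\mathfrak a$ runs over the non-zero right ideals. This is non-zero for $s\ge3$, a contradiction.
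\end{proof}

\appendix
\section{Appendix: growth of the polylogarithmic currents}

Levin proved that his currents are smooth on $U$ \cite[Prop.~A2.1]{Bl}. We need a quantitative form of this, uniform in the Hodge structure, and a compactification adapted to it.

\subsection{Fourier series with homogeneous coefficients}

Let $\|\cdot\|$ be the standard norm on $\R^{2d}$, and let $\rho(u)$ be the distance from $u$ to $\Z^{2d}$. For $\phi$ smooth on $\R^{2d}\setminus0$ and homogeneous of degree $-s\le0$, consider the distribution
\[ T_\phi(u)=\sum_{\mu\in\Z^{2d}\setminus0}\phi(\mu)e^{2\pi i\mu\cdot u}. \]
Let $\|\phi\|_K$ be the $C^K$ norm of $\phi$ on the shell $\frac12\le\|\xi\|\le2$.

\begin{lem}\label{fourier}
The distribution $T_\phi$ is smooth outside $\Z^{2d}$. For a multi-index $\beta$, put $b=\max(0,2d-s+|\beta|)$. Then
\[ |\partial^\beta T_\phi|\le C\,\|\phi\|_K\,\rho^{-b}(1+|\log\rho|), \]
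where $C$ and $K$ depend only on $d$ and $\beta$. If $s_j\to s$ and $\phi_j\to\phi$ in all the norms $\|\cdot\|_K$, then $T_{\phi_j}(u)\to T_\phi(u)$ for $u\notin\Z^{2d}$.
\end{lem}

\begin{proof}
We use the usual dyadic decomposition. Choose a smooth $\psi$ supported in the shell with $\sum_{j\ge0}\psi(2^{-j}\xi)=1$ for $\|\xi\|\ge1$. Let $\Phi$ be the inverse Fourier transform of $\psi\phi$. Homogeneity and Poisson summation give
\[ T_\phi(u)=\sum_{j\ge0}2^{j(2d-s)}\sum_{\lambda\in\Z^{2d}}\Phi\big(2^j(u+\lambda)\big). \]
Put $K'=2d+|\beta|+1$ and $K=K'+2d+1$. Integration by parts gives $|\partial^\beta\Phi(w)|\le C\|\phi\|_K(1+\|w\|)^{-K}$. The sum $\sum_\lambda(1+\|u+\lambda\|)^{-2d-1}$ is bounded. So $\partial^\beta$ of the $j$-th term is at most
\[ C\|\phi\|_K\,2^{jb}(1+2^j\rho)^{-K'} . \]
There are $O(1+|\log\rho|)$ indices with $2^j\rho\le1$, and for each of them $2^{jb}\le\rho^{-b}$. Since $K'\ge b+1$, the other indices contribute a geometric series with sum $O(\|\phi\|_K\rho^{-b})$. This proves smoothness and the bound. The last assertion follows by dominated convergence.
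\end{proof}

\subsection{A compactification of $U$}

After a finite \'etale base change, $S$ has a good compactification $\bar S$ such that the boundary monodromy is unipotent, $A$ extends to a semi-abelian scheme $\mathcal A/\bar S$, and $\Lie\mathcal A=\bar H/\bar F^0$. Here $\bar H$ and $\bar F^0$ are the canonical extensions. For the universal principally polarized family with level structure, this is \cite[IV.6.7, VI.4.2]{FC}. In general, $(A\times A^\vee)^4$ is principally polarized by Zarhin's trick. We add a level structure, choose $\bar S$ mapping to a toroidal compactification, and pull back. The idempotent cutting out $A$ extends \cite[I.2.7]{FC}, and its image is $\mathcal A$.

By compactification and resolution, $\mathcal A$ is open in a good compactification $\bar A$ of $A$ which maps to $\bar S$. Let $\bar U$ be the blow-up of $\bar A$ along the zero section $e(\bar S)\subset\mathcal A$. It is a good compactification of $U$.

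Fix a sector in $\bar U$, a basis $(e_j)$ of $\Lambda$ on it, and a determination of $u$.

\begin{lem}\label{moderate}
The following are moderate:
\begin{itemize}
\item[a)] the matrix of $J$, the Gram matrix of the Hodge metric, and its inverse;
\item[b)] the real-linear isomorphism $\R^{2d}=\Lambda_\R\to H/F^0$ and its inverse, in a frame of $\Lie\mathcal A$;
\item[c)] the functions $u_j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\langle\,,\rangle$ be the polarization and $f_1,\dots,f_d$ a holomorphic frame of $\bar F^0$. The $f_a$ are moderate, hence so is the matrix $\langle f_a,\bar f_b\rangle$. Up to a constant, this is the Gram matrix of the Hodge metric on $F^0$. By the norm estimates \cite[Thm~5.21]{CKS}, the Hodge metric and a smooth metric on $\bar H$ bound each other in the sense of $\prec$. So $1\prec|\det\langle f_a,\bar f_b\rangle|$, and the inverse matrix is moderate.

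The projector $p$ onto $H^{0,-1}$ is determined by $\langle pw,\bar f_b\rangle=\langle w,\bar f_b\rangle$, so it is moderate. Now a) follows, because $J=i(1-2p)$, the metric is $\pm\langle\cdot,J\cdot\rangle$, and $J^{-1}=-J$. The map in b) is the projection $\bar H\to\bar H/\bar F^0$ applied to a flat frame. Its inverse sends the class of $w$ to $(1-p)w+\overline{(1-p)w}$. Both are moderate.

For c), admissibility gives a local holomorphic section $\epsilon$ of the canonical extension of $\Log^{(1)}$ which lies in $F^0$ and lifts $1\in\Q(0)$. The section $1-u$ is flat, so $w=\epsilon-(1-u)$ is a moderate section of $H$. By Lemma \ref{hodge}, $w-u=\epsilon-1$ lies in $F^0H$. So $u$ is moderate by b).
\end{proof}

The next lemma shows that each derivative of $u$ compensates one negative power of $\rho=\rho(u)$.

\begin{lem}\label{distance}
We have $\log\rho\prec1$, and $\partial u_j\prec\rho$ for every non-empty product $\partial$ of basic derivations.
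\end{lem}

\begin{proof}
Fix a smooth Hermitian metric on $\Lie\mathcal A$. For a point of $U$, let $\lambda$ be the least norm of a preimage under the exponential map. By Lemma \ref{moderate}\,b), we have $\lambda\prec\rho$. Note also that $\rho$ is bounded above. Since $\bar S$ is compact, the exponential map identifies a tube of fixed radius in $\Lie\mathcal A$ with a neighbourhood of $e(\bar S)$ in $\bar A$.

Suppose first that the centre of the polydisc is not on the exceptional divisor. After shrinking the polydisc, $\lambda$ is bounded below, so $1\prec\rho$. Both claims then follow from Lemma \ref{moderate}\,c).

Suppose next that the centre is on the exceptional divisor. We can choose a frame of $\Lie\mathcal A$ and coordinates on $\bar U$ in which the point is $\exp\big(q\cdot(1,w_2,\dots,w_d)\big)$, where $q=0$ is the exceptional divisor. Then $\lambda$ is comparable to $|q|$. So $|q|\prec\rho$, and hence $\log\rho\prec1$. By Lemma \ref{moderate}\,b), up to a constant lattice vector,
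\[ u=q\alpha+\bar q\bar\alpha\qquad\text{with $\alpha$ moderate.} \]
The basic derivations preserve expressions of the form $q\alpha+\bar q\alpha'$ with $\alpha,\alpha'$ moderate. Hence $\partial u_j\prec|q|\prec\rho$.
\end{proof}

\subsection{The growth estimate}

\begin{prop}\label{growth}
The currents $\theta$, $g$, $\PP$ and $\QQ$ are smooth on $U$, and all their truncations are moderate on $\bar U$.
\end{prop}

\begin{proof}
The sections $\exp(-u)e^\kappa$, with $e^\kappa$ a monomial in the $e_j$, form a flat frame of each truncation of $\G$. Since $u$ is moderate, we may use the frame $(e^\kappa)$ instead. For the same reason $\iota_j\vol$ is moderate. It remains to treat $\theta$ and $g$.

Expand the forms $dv_j$ in the basic differentials of $\bar U$. By \eqref{degree} and Lemma \ref{fourier}, the coefficient of $e^\kappa$ at a point $y$ of the sector is a finite sum of terms
\[ T_{\phi_y}(u(y))\;du_I\wedge\omega . \]
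Here $\omega$ is a product of basic differentials, and $\phi_y$ is homogeneous of degree $-s$ with $s=2d-|I|+|\kappa|$. Moreover $\phi_y(\xi)$ is a polynomial in $\xi$ with moderate coefficients, divided by a power of $|\xi|_y^2$. By Lemma \ref{moderate}\,a), we have $1\prec|\xi|^2_y$ uniformly on the shell. So for every product $\partial$ of basic derivations, $\partial\phi_y$ is homogeneous of degree $-s$ and $\|\partial\phi_y\|_K\prec1$ for all $K$. Lemma \ref{fourier} now shows that $T_{\phi_y}(u)$ is smooth in $(y,u)$ for $u\notin\Z^{2d}$. Together with $\log\rho\prec1$ and the boundedness of $\rho$, it gives
\[ (\partial_u^\beta T_{\partial\phi_y})(u(y))\prec\rho^{-|I|-|\beta|}. \]

Finally, expand $du_I$ in the basic differentials, and apply any product of basic derivations to a resulting coefficient. By the chain rule we obtain a finite sum of terms
\[ (\partial_u^\beta T_{\partial\phi_y})(u(y))\prod_{a=1}^{|I|+|\beta|}\partial_au_{j_a}, \]
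where each $\partial_a$ is a non-empty product of basic derivations. By Lemma \ref{distance}, the product is $\prec\rho^{|I|+|\beta|}$. So every term is $\prec1$.
\end{proof}

\end{document}
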